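\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}

\begin{document}
\title[Nonconventional averages along $\Omega(n)$]{Nonconventional ergodic averages along the number of prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37A44 Secondary: 37A05, 37B10, 60F10}
\keywords{nonconventional averages, strictly ergodic models, disjointness, Bernoulli shifts, horocycle maps.}

\begin{abstract}
We answer a question of Charamaras, Koutsogiannis and Tsinas on convergence at every point of the averages $\frac1N\sum_{n\le N}F_1(T^{\Omega(n)}x)\cdots F_\ell(T^{\ell\Omega(n)}x)$. Here $T$ is a homeomorphism of a compact metric space, the $F_i$ are continuous and $\Omega(n)$ is the number of prime factors of $n$. We give a necessary and sufficient condition for convergence, and we prove that it holds in all strictly ergodic models of a nonatomic ergodic system exactly when the first $\ell$ powers of that system are ergodic and disjoint. Every Bernoulli shift of finite entropy nevertheless has a strictly ergodic model in which the averages converge uniformly for all $\ell$. There are weakly mixing systems with no convergent model, and for horocycle maps the averages diverge on a residual set.
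\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $\Omega(n)$ be the number of prime factors of $n$ counted with multiplicity. Bergelson and Richter proved in \cite{BR} that if $T$ is a uniquely ergodic homeomorphism of a compact metric space $X$ with invariant measure $\mu$, then
\begin{equation}\label{1.1}
\lim_{N\to\infty}\frac1N\sum_{n=1}^NF(T^{\Omega(n)}x)=\int F\,d\mu
\end{equation}
for every continuous $F$ and every $x\in X$. For the rotation of two points this is the prime number theorem. Continuity is essential, since by \cite{Lo} these averages can diverge almost everywhere when $F$ is only bounded and measurable.

The nonconventional counterparts of (\ref{1.1}) are the averages
\begin{equation}\label{1.2}
\frac1N\sum_{n=1}^NF_1(T^{\Omega(n)}x)F_2(T^{2\Omega(n)}x)\cdots F_\ell(T^{\ell\Omega(n)}x).
\end{equation}
Their $L^2$ convergence is contained in the theorem of Charamaras, Koutsogiannis and Tsinas \cite{CKT} on commuting multiplicative actions. Among the open problems in that paper is the following one, stated for $\ell=2$. Under what assumptions on $(X,T)$ does (\ref{1.2}) converge for all continuous functions and at every point? A sufficient condition comes directly from (\ref{1.1}): the orbit closure of each $(x,\dots,x)$ under $T\times T^2\times\cdots\times T^\ell$ is uniquely ergodic. This covers nilsystems, but we will see that it is not necessary.

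We first show that convergence of (\ref{1.2}) is equivalent to convergence of moving averages over the intervals $[K,K+\ve\sqrt K)$. This step combines the local law for $\Omega$ with a Tauberian argument which is classical for Borel means (see \cite{Bi}, and \cite{Lo}, \cite{BRR} for related reductions to weighted averages). Our main results say what the condition means dynamically. We determine all nonatomic measure preserving systems for which unique ergodicity suffices, as it does in (\ref{1.1}). Outside this class a system may have both convergent and divergent models, or it may have no convergent model at all. Zero entropy is not necessary for convergence. Nor is it sufficient to have unique ergodicity together with convergence at every point of the ordinary averages
\begin{equation}\label{1.3}
\frac1N\sum_{k=1}^NF_1(T^kx)F_2(T^{2k}x)\cdots F_\ell(T^{\ell k}x).
\end{equation}

Asking for a property in all models of a system, and refuting it by gluing orbit segments, is an idea from the work on M\"obius disjointness in \cite{AKLR}. Strictly ergodic systems of positive entropy go back to \cite{HK}, and \cite{DS} constructs one that is uniformly uncorrelated with the M\"obius function. In our Bernoulli model every orbit has to be uncorrelated with its own dilations. Strictly ergodic models were used in \cite{HSY} for versions of (\ref{1.3}) with an additional average over the starting point.

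All results are stated in Section \ref{sec2}. Section \ref{sec3} contains the criterion and the characterization by disjointness. Section \ref{sec4}, which is probabilistic, deals with Bernoulli shifts, and Section \ref{sec5} with Gaussian systems and horocycle maps.

\section{Preliminaries and main results}\label{sec2}

Throughout, $T$ is a homeomorphism of a compact metric space $X$ and $\tau=T\times T^2\times\cdots\times T^\ell$. We call a point $x$ \emph{$\ell$-regular} if (\ref{1.2}) converges for all $F_1,\dots,F_\ell\in C(X)$. The system $(X,T)$ is \emph{$\ell$-regular} if all its points are. Thus the problem of \cite{CKT} is to say which systems are $2$-regular. Introduce the occupational measures
\begin{equation}\label{2.1}
\zeta_x(K,\ve)=\frac1L\sum_{k=K}^{K+L-1}\delta_{(T^kx,T^{2k}x,\dots,T^{\ell k}x)},\qquad L=\lceil\ve\sqrt K\,\rceil.
\end{equation}

\begin{theorem}\label{thm2.1}
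A point $x$ is $\ell$-regular if and only if there is a probability measure $\lambda_x$ on $X^\ell$ such that $\zeta_x(K,\ve)\to\lambda_x$ weakly as $K\to\infty$, for every $\ve>0$. In this case both (\ref{1.2}) and (\ref{1.3}) tend to $\int F_1\otimes\cdots\otimes F_\ell\,d\lambda_x$. If the measures converge uniformly in $x$ for each $\ve$, then so do both averages.
\end{theorem}

Let $(Z,\mu,R)$ be an invertible measure preserving system on a Lebesgue probability space. A \emph{model} of it is a system $(X,T)$ with an invariant Borel probability measure that makes it isomorphic to $(Z,\mu,R)$. We denote this measure also by $\mu$. A model is \emph{strictly ergodic} if it is minimal and uniquely ergodic. The transformations $R,R^2,\dots,R^\ell$ are \emph{disjoint} if the product measure is the only $R\times R^2\times\cdots\times R^\ell$-invariant measure whose marginals all equal $\mu$.

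\begin{theorem}\label{thm2.2}
Let $(Z,\mu,R)$ be ergodic and nonatomic, and let $\ell\ge2$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every uniquely ergodic model of $R$ is $\ell$-regular.
\item[(ii)] Every strictly ergodic model of $R$ is $\ell$-regular.
\item[(iii)] The transformations $R,R^2,\dots,R^\ell$ are ergodic and disjoint.
\end{enumerate}
If they hold, then in every uniquely ergodic model (\ref{1.2}) tends to $\prod_i\int F_i\,d\mu$ uniformly in $x$.
\end{theorem}

For $\ell=2$ condition (iii) holds for a generic transformation (see \cite{dJ}). It fails if $R$ has a nonconstant eigenfunction or positive entropy. So even an irrational rotation has a strictly ergodic model which is not $2$-regular, although the rotation itself is regular. Regular models can also exist when the entropy is positive.

\begin{theorem}\label{thm2.3}
Every Bernoulli shift of finite entropy has a strictly ergodic model $(X,T)$ such that, for all $\ell\ge1$ and $F_1,\dots,F_\ell\in C(X)$, the averages (\ref{1.2}) and (\ref{1.3}) tend to $\prod_i\int F_i\,d\mu$ uniformly in $x$.
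\end{theorem}

By (\ref{1.1}) and the Jewett--Krieger theorem every ergodic system has a $1$-regular model. For two functions this is no longer true.

\begin{theorem}\label{thm2.4}
There is a weakly mixing system such that in each of its models the set of $2$-regular points has measure zero.
\end{theorem}

Finally, let $\Gamma$ be a cocompact lattice in $SL_2(\bbR)$, let $X=SL_2(\bbR)/\Gamma$, and let $T$ be left multiplication by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. This horocycle map is strictly ergodic (see \cite{Fu1}) and has zero entropy. By Ratner's theorem \cite{Ra} every orbit of the unipotent translation $\tau$ is equidistributed for some measure, so (\ref{1.3}) converges at every point.

\begin{theorem}\label{thm2.5}
The $2$-regular points of the horocycle map form a set of first category.
\end{theorem}

\begin{remark}\label{rem2.6}
In a model of positive entropy from Theorem \ref{thm2.3} every point $(x,x)$ has a dense orbit under $T\times T^2$, while $T\times T^2$ is not uniquely ergodic. Hence the sufficient condition mentioned in Section \ref{sec1} is not necessary. Theorem \ref{thm2.2} describes the systems all of whose strictly ergodic models are regular. We do not have a description of those which possess at least one regular model.
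\end{remark}

\section{Regularity in all models: the disjoint case}\label{sec3}

\subsection{Reduction to moving averages}\label{subsec3.1}

Let $\varphi$ be the standard normal density and $u=\log\log N$. The local law of Erd\H os, Sathe and Selberg (see \cite[Ch.~II.6]{Te}) gives, for each fixed $C$ and uniformly in $|k-u|\le C\sqrt u$,
\[
\frac1N\#\{n\le N:\Omega(n)=k\}=\frac{1+o(1)}{\sqrt u}\,\varphi\Big(\frac{k-u}{\sqrt u}\Big).
\]
These values of $k$ carry the mass $\int_{-C}^C\varphi+o(1)$. For a sequence $a(k)$ with $|a(k)|\le1$ put $b(y)=a(\lfloor y^2/4\rfloor)$. We substitute $k=(2\sqrt u+y)^2/4$ and then let $C\to\infty$ to obtain
\begin{equation}\label{3.1}
\frac1N\sum_{n=1}^Na(\Omega(n))=\int b(2\sqrt u+y)\varphi(y)\,dy+o(1).
\end{equation}
The same substitution with $K$ in place of $u$ gives, for $L=\lceil\ve\sqrt K\rceil$,
\begin{equation}\label{3.2}
\frac1L\sum_{k=K}^{K+L-1}a(k)=\frac1\ve\int_0^\ve b(2\sqrt K+y)\,dy+o(1).
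\end{equation}
Both errors are uniform in the sequence $a$. The two integrals are Lipschitz functions of $v=2\sqrt u$ and $v=2\sqrt K$, respectively, and the gaps between consecutive values of $v$ tend to zero. So in studying their limits we may let $v\to\infty$ through all real numbers.

Suppose that (\ref{3.1}) tends to $c$. The Fourier transform of $\varphi$ has no zeros, so by Wiener's Tauberian theorem $\int b(v+y)g(y)\,dy\to c\int g$ for every $g\in L^1(\bbR)$. Hence (\ref{3.2}) tends to $c$ for each $\ve$. Conversely, suppose that (\ref{3.2}) tends to $c$ for each $\ve$. Approximating $\varphi$ in $L^1$ by step functions, we see that (\ref{3.1}) tends to $c$. Tiling $[1,N]$ by intervals $[K,K+\lceil\sqrt K\rceil)$, up to a remainder of length $O(\sqrt N)$, shows that $\frac1N\sum_{k\le N}a(k)\to c$ as well. Both deductions preserve uniformity over a family of sequences.

We apply this to $a(k)=\prod_iF_i(T^{ik}x)$. The functions $F_1\otimes\cdots\otimes F_\ell$ span a dense subspace of $C(X^\ell)$, and Theorem \ref{thm2.1} follows. \qed

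\subsection{Disjoint powers}\label{subsec3.2}

Let $(X,T)$ be a uniquely ergodic model of $R$. If $m$ is the $i$-th marginal of a $\tau$-invariant probability measure, then $m$ is $T^i$-invariant. Hence $\frac1i\sum_{h<i}T^hm=\mu$, and so
\begin{equation}\label{3.3}
m\le i\mu.
\end{equation}
If $R^i$ is ergodic, this forces $m=\mu$. Under (iii) the map $\tau$ is therefore uniquely ergodic, and $\zeta_x(K,\ve)$ tends to the product measure uniformly in $x$. By Theorem \ref{thm2.1}, (iii) implies (i) and the last assertion of Theorem \ref{thm2.2}. Clearly (i) implies (ii).

\subsection{Construction of an irregular model}\label{subsec3.3}

Assume that (iii) fails. We use two refinements of the Jewett--Krieger theorem. By \cite{Le}, a nonatomic ergodic system has a strictly ergodic and topologically mixing model on a Cantor set. By \cite{We} (see also the appendix of \cite{BCL}), every strictly ergodic model of a factor of an ergodic system is a topological factor of some strictly ergodic model of the whole system. Regularity passes to topological factors. It therefore suffices to find a factor of $R$ with a strictly ergodic model which is not $\ell$-regular.

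Let $(X,T)$ be a model as in \cite{Le}. The map $\tau$ is not uniquely ergodic, since either some $T^i$ has an invariant measure other than $\mu$ or the powers have a nonproduct joining. Choose ergodic $\tau$-invariant measures $\lambda_0,\lambda_1$ and clopen sets $U_1,\dots,U_\ell$ for which the numbers $c_e=\lambda_e(U_1\times\cdots\times U_\ell)$ satisfy $\gamma=|c_0-c_1|>0$. Fix $x_*\in X$.

Put $\cA=\{0,1\}^\ell$. For $\phi=(\phi^1,\dots,\phi^\ell):X\to\cA$ the \emph{$\phi$-name} of $x$ is $(\phi(T^nx))_{n\in\bbZ}$, and $\cL(\phi,M)$ is the set of words of length $M$ that occur in $\phi$-names. Starting from $\phi_1=(1_{U_1},\dots,1_{U_\ell})$ we construct locally constant maps $\phi_j$ with
\begin{equation}\label{3.4}
\mu\{\phi_j\ne\phi_1\}<\gamma/(8\ell^2).
\end{equation}

Suppose that $\phi_j$ is given. By unique ergodicity there is $M_j>\max(j,M_{j-1})$, where $M_0=0$, such that the frequencies of any word of length at most $j$ in two members of $\cL(\phi_j,M_j)$ differ by at most $1/j$. By topological mixing there is $g$ such that any $w,w'\in\cL(\phi_j,M_j)$ have a \emph{connector}, that is, a word $v$ of length $g$ for which $wvw'$ occurs in a $\phi_j$-name. Let $e\in\{0,1\}$ be the parity of $j$. By (\ref{3.3}), (\ref{3.4}) and the ergodic theorem for $\lambda_e$, there are $y_1,\dots,y_\ell\in X$ such that for all large $L$,
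\begin{equation}\label{3.5}
\Big|\frac1L\sum_{k=0}^{L-1}\prod_{i=1}^\ell\phi_j^i(T^{ik}y_i)-c_e\Big|<\frac\gamma4.
\end{equation}

Take a large $K=K_j$ and put $L=\lceil\sqrt K\rceil$ and $H_j=3\ell K_j$. We require in particular that $K_j>2H_{j-1}$ when $j>1$. Modify the $\phi_j$-name of $x_*$ as follows. For each $i\le\ell$, write in the positions $[iK,i(K+L))$ the letters which the $\phi_j$-name of $y_i$ has in the positions $[0,iL)$. Then overwrite the $g$ positions on either side of each inserted word by a connector. For large $K$ the inserted words and the gaps between the changed intervals are longer than $M_j$, and all changes lie in $[K/2,2\ell K]$. Every word of length $M_j$ in the modified name thus belongs to $\cL(\phi_j,M_j)$.

Choose a clopen neighborhood $B_j$ of $x_*$ such that the sets $T^nB_j$, $|n|\le H_j$, are disjoint and $\phi_j$ is constant on each of them. On $T^nB_j$ with $0\le n\le H_j$ let $\phi_{j+1}$ be the $n$-th letter of the modified name. Elsewhere let $\phi_{j+1}=\phi_j$. Then
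\begin{equation}\label{3.6}
\cL(\phi_{j+1},M_j)\subset\cL(\phi_j,M_j),\qquad \mu\{\phi_{j+1}\ne\phi_j\}\le\rho_j:=(H_j+1)\mu(B_j).
\end{equation}
As $\mu$ has no atoms, the successive sets $B_j$ can be taken so small that
\begin{equation}\label{3.7}
\sum_j\rho_j<\frac{\gamma}{8\ell^2}\quad\text{and}\quad(2H_m+1)\sum_{j>m}\rho_j<\mu(B_m)\quad\text{for all }m.
\end{equation}
In particular (\ref{3.4}) persists.

The maps $\phi_j$ converge almost everywhere to a map $\phi$, and the $\phi_j$-names of $x_*$ converge to a sequence $\omega$. Let $\nu$ be the law of the $\phi$-name of a $\mu$-random point. It defines a factor of $R$. By (\ref{3.6}), every word of length $M_j$ in the subshift $Y=\operatorname{supp}\nu$ belongs to $\cL(\phi_j,M_j)$. So $Y$ is uniquely ergodic, and it is minimal because its invariant measure has full support.

The $\phi_{m+1}$-name of every point of $B_m$ agrees with $\omega$ on $[-H_m,H_m]$. By (\ref{3.7}) this remains true for the $\phi$-names on a subset of $B_m$ of positive measure. Hence $\omega\in Y$. Finally, by (\ref{3.5}) the average of $\prod_i\omega^i_{ik}$ over $K_j\le k<K_j+\lceil\sqrt{K_j}\rceil$ is within $\gamma/4$ of $c_0$ for even $j$ and of $c_1$ for odd $j$. By Theorem \ref{thm2.1} the point $\omega$ is not $\ell$-regular. This proves Theorem \ref{thm2.2}. \qed

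\section{Regularity in some model: the Bernoulli case}\label{sec4}

We will obtain the model as a limit of functions of finite Markov chains, each of which excludes large deviations on a new range of scales. Write $\|m-m'\|=\sup_A|m(A)-m'(A)|$. For a finite chain with transition matrix $P$ and stationary law $\pi$ put
\[
d_P(n)=\max_z\|P^n(z,\cdot)-\pi\|.
\]
This is a nonincreasing function of $n$. By $P_z$ we denote the law of the chain $(Z_n)_{n\ge0}$ started at $z$. A \emph{path} is a sequence of states all of whose transitions have positive probability. The shift is denoted by $\sigma$, and $\bar d$ is Ornstein's distance between stationary processes.

\subsection{An exponential estimate}\label{subsec4.1}

As in the proof of Proposition 3.1 of \cite{KV}, we remove the factors one at a time by conditioning on the past of the latest one.

\begin{lemma}\label{lem4.1}
Let $\xi_n=\psi(Z_n)$ be a function of the chain and let $\nu$ be its stationary law. Let $F_1,\dots,F_\ell$ be $[0,1]$-valued functions of the coordinates $0,\dots,r-1$. Suppose that $D>r$, $d_P(D-r)\le\eta$, $K\ge\ell D$ and $D$ divides $L$. Then for every $z$,
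\begin{equation}\label{4.1}
P_z\Big\{\Big|\frac1L\sum_{k=K}^{K+L-1}\prod_{i=1}^\ell F_i(\sigma^{ik}\xi)-\prod_{i=1}^\ell\nu(F_i)\Big|>2\ell\eta\Big\}\le2\ell D\exp\Big(-\frac{\eta^2L}{8D}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The difference of the two products is $\sum_{i\le\ell}V_{i,k}$, where
\[
V_{i,k}=\prod_{h<i}F_h(\sigma^{hk}\xi)\cdot\big(F_i(\sigma^{ik}\xi)-\nu(F_i)\big)\cdot\prod_{h>i}\nu(F_h).
\]
Fix $i$, and let $\mathcal F_k$ be generated by the $Z_n$ with $n\le ik+r-1$. Then $V_{i,k}$ is $\mathcal F_k$-measurable. Its first product is $\mathcal F_{k-D}$-measurable, because $k\ge iD$. The Markov property now gives $|E(V_{i,k}\,|\,\mathcal F_{k-D})|\le\eta$.

Let $k$ run over the $L/D$ members of one residue class modulo $D$. After subtraction of their conditional expectations the $V_{i,k}$ are martingale differences bounded by $2$. By Azuma's inequality the average of the $V_{i,k}$ over this class exceeds $2\eta$ in modulus with probability at most $2\exp(-\eta^2L/(8D))$. Summing over $i$ and the $D$ classes gives (\ref{4.1}).
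\end{proof}

\subsection{Removing a rare set of states}\label{subsec4.2}

\begin{lemma}\label{lem4.2}
Let $P$ be a chain on a finite set $\Sigma$. Suppose that $0<\delta\le1/16$, that $d_P(t)\le\delta$ and that $B\subset\Sigma$ satisfies $\pi(B)\le\delta^2/(3t)$. Then there are a finite chain $P'$ and a map from its states to $\Sigma\setminus B$, taking paths to paths, such that
\begin{equation}\label{4.2}
d_{P'}(7tn)\le(7/8)^n\quad\text{for all }n.
\end{equation}
The image $Z'$ of the stationary $P'$-chain is within $\bar d$-distance $8\delta$ of the stationary $P$-chain, and for every event $E$ determined by the coordinates $0,\dots,n-1$,
\begin{equation}\label{4.3}
\operatorname{Prob}\{Z'\in E\}\le(1-3\delta)^{-n}\max_zP_z(E).
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the set of $z$ with $P_z\{Z_i\in B\text{ for some }0\le i<3t\}\le\delta$. Markov's inequality gives $\pi(G)\ge1-\delta$. Thus for $z\in G$ and $t\le m<3t$ the event
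\[
\{Z_0,\dots,Z_m\notin B,\ Z_m\in G\}
\]
has $P_z$-probability at least $1-3\delta$. Let $Q_{z,m}$ be the law of the block $(Z_0,\dots,Z_m)$ conditioned on this event. It is within $3\delta$ of the unconditioned law, with density at most $(1-3\delta)^{-1}$. The law of its endpoint is within $4\delta$ of $\pi$.

The new process is a concatenation of blocks. At a renewal time, being at $z\in G$, it chooses $m$ uniformly from $\{t,\dots,3t-1\}$ and then a block with law $Q_{z,m}$. It follows this block and renews at its endpoint. The lengths are i.i.d. The states of $P'$ are the pairs consisting of a block $(z_0,\dots,z_m)$ and a position $0\le i<m$, and such a state is mapped to $z_i$.

Start from any state of $P'$, so that a renewal occurs before time $3t$. Any interval of $2t$ sites beginning after time $3t$ contains a renewal with probability at least $1/2$. Indeed, suppose that the last earlier renewal is at distance $h\ge1$ from the left end of the interval. The interval is missed only if the next length is at least $h+2t$. This is impossible for $h\ge t$, and it has conditional probability $(t-h)/(2t)$ for $h<t$. It follows that each time $m\in(6t,7t]$ is a renewal time with probability at least $1/(4t)$.

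These $t$ events are disjoint, and on each of them the next renewal comes after time $7t$. Given such an event, the endpoint at time $m$ has a law within $4\delta$ of $\pi$. Hence any two rows of $(P')^{7t}$ have a common part of mass at least $(1-8\delta)/4\ge1/8$. This gives uniqueness of the stationary law and (\ref{4.2}).

Next, start the process at a renewal in the distant past. Condition on all lengths and on the path up to the beginning of the block containing time $0$. At most $n$ blocks cover $[0,n)$, so the density bound for $Q_{z,m}$ and the Markov property of $P$ give (\ref{4.3}). The inequality passes to the stationary limit.

Finally, we couple the new process with a $P$-chain block by block, conditionally on the lengths. If the two agree at the beginning of a block, they can be made to agree on the whole block with probability at least $1-3\delta$. Otherwise their endpoints can be made to agree with probability at least $1-5\delta$. So they agree on any given block after the first with probability at least $1-8\delta$. The initial laws do not matter, since each chain can be coupled to coincide eventually with its stationary version. This proves the bound on $\bar d$.
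\end{proof}

\subsection{Construction of the model}\label{subsec4.3}

Let $\cA$ be an alphabet of $q\ge2$ letters and let $s_0$ be an integer which is large in terms of $q$. Put $s_{j+1}=s_j^{20}$ and, for $j\ge1$,
\[
D_j=s_{j-1}^4,\qquad L_j=s_{j-1}^5=s_j^{1/4},\qquad r_j=s_{j+1}^2,\qquad\delta_j=s_j^{-1000}.
\]
We construct finite chains $P_j$ with outputs in $\cA$ and denote the stationary output laws by $\nu_j$. Both $P_0$ and $P_1$ are the uniform i.i.d. sequence.

For a word $w$ let $[w]$ be the set of sequences in which $w$ begins at position $0$. A \emph{test of stage $j$} consists of an integer $\ell\le j$, words $w_1,\dots,w_\ell$ of length at most $j$, and an integer $K\in[s_j,s_{j+1})$. A sequence $\xi$ passes it if
\begin{equation}\label{4.4}
\Big|\frac1{L_j}\sum_{k=K}^{K+L_j-1}\prod_{i=1}^\ell1_{[w_i]}(\sigma^{ik}\xi)-\prod_{i=1}^\ell\nu_{j-1}[w_i]\Big|\le\frac2j.
\end{equation}
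There are at most $j(2q^j)^js_{j+1}$ such tests, and they involve only the coordinates $0,\dots,r_j-1$. We maintain the following properties, which are clear for $j=1$. Property (a) is also clear for $j=0$.
\begin{enumerate}
\item[(a)] $d_{P_j}(ns_j^3)\le(7/8)^n$ for all $n$.
\item[(b)] The output of every two-sided path of $P_j$ passes all tests of stages less than $j$.
\item[(c)] $\nu_j(E)\le2\max_z(P_{j-1})_z\{\xi\in E\}$ for every event $E$ determined by the coordinates $0,\dots,r_j-1$, where $\xi$ is the output of $P_{j-1}$.
\end{enumerate}
Property (c) is needed because the intervals in (\ref{4.4}) are much shorter than the mixing time which (a) provides for $P_j$. They are much longer than that of $P_{j-1}$.

Suppose that $P_j$ has been constructed. By (a), Lemma \ref{lem4.1} applies to $P_{j-1}$ with $r=j$, $\eta=j^{-2}$, $D=D_j$ and $L=L_j$. Together with (c) it shows that the $\nu_j$-probability of failing some test of stage $j$ is at most
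\begin{equation}\label{4.5}
4j^2(2q^j)^js_{j+1}D_j\exp\Big(-\frac{s_{j-1}}{8j^4}\Big)\le\frac{\delta_j^2}{6r_j}.
\end{equation}
The last inequality holds for all $j$ once $s_0$ is large. Indeed, $s_{j+1}$, $D_j$, $r_j$ and $\delta_j^{-1}$ are fixed powers of $s_{j-1}=s_0^{20^{j-1}}$.

Let $\hat P$ be the chain which records the last $r_j$ states of $P_j$, with the output of the most recent one. By (a), $d_{\hat P}(2r_j)\le d_{P_j}(r_j)\le\delta_j$. Let $B$ consist of the states of $\hat P$ whose recorded output word, placed in the positions $0,\dots,r_j-1$, fails a test of stage $j$. In view of (\ref{4.5}) we can apply Lemma \ref{lem4.2} to $\hat P$ with $t=2r_j$ and $\delta=\delta_j$. Call the resulting chain $P_{j+1}$.

Property (a) follows from $14r_j\le s_{j+1}^3$. Property (b) holds because paths of $P_{j+1}$ project to paths of $\hat P$ that avoid $B$. Property (c) follows from (\ref{4.3}), since $r_{j+1}=s_j^{800}$ gives $(1-3\delta_j)^{-r_{j+1}}\le2$, and since the output of $\hat P$ from any state is the output of $P_j$ from some state. Moreover,
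\begin{equation}\label{4.6}
\bar d(\nu_{j+1},\nu_j)\le8\delta_j.
\end{equation}

We now use the following facts from Ornstein's theory (see \cite{Or}). Mixing finite Markov chains are Bernoulli, and so are factors and $\bar d$-limits of Bernoulli processes. Entropy is $\bar d$-continuous for a fixed finite alphabet, and Bernoulli systems of equal entropy are isomorphic. By (\ref{4.6}) the $\nu_j$ converge to a Bernoulli process $\nu$, whose entropy is at least $\frac12\log q$ if $s_0$ is large.

By (b), every point of the subshift $Y=\operatorname{supp}\nu$ passes all tests. The tests with $\ell=1$ show that $Y$ is uniquely ergodic, and hence strictly ergodic. An interval $[K,K+\lceil\ve\sqrt K\rceil)$ can be tiled by intervals as in (\ref{4.4}), up to a remainder of length $O(K^{1/4})$, and their stages tend to infinity with $K$. Since $\nu_j\to\nu$, we get
\[
\int1_{[w_1]}\otimes\cdots\otimes1_{[w_\ell]}\,d\zeta_y(K,\ve)\longrightarrow\prod_{i=1}^\ell\nu[w_i]
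\]
uniformly in $y\in Y$. By shifting $y$, taking linear combinations and approximating uniformly, this extends to all continuous functions. By Theorem \ref{thm2.1}, $Y$ has the convergence property asserted in Theorem \ref{thm2.3}.

It remains to obtain a prescribed entropy $h<\infty$. Take $q$ with $\frac12\log q>h$. By \cite{Li}, a system on a finite dimensional compact space has topological factors of every entropy between zero and its own. A factor of $Y$ of entropy $h$ is strictly ergodic and inherits the convergence property. By the variational principle and the facts above, it is a model of the Bernoulli shift of entropy $h$. This proves Theorem \ref{thm2.3}. \qed

\section{Irregularity for Gaussian systems and horocycle maps}\label{sec5}

\subsection{A system without regular models}\label{subsec5.1}

Put $N_0=1$. Given $q=N_{j-1}$, define
\[
n_j=2^{q^2},\qquad M_j=(qn_j)^4,\qquad N_j=20n_jM_j.
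\]
Let $h_j$ be the $N_j$-periodic function on $\bbZ$ which equals $(1-|k|/M_j)_+$ for $|k|\le N_j/2$. It is the normalized autocorrelation of an interval in $\bbZ/N_j\bbZ$, so $h=\prod_jh_j$ is positive definite. Let $S$ be the shift of the centered stationary Gaussian sequence with covariance $h$. We have
\begin{gather}
h(k)=0\quad\text{if }M_j\le|k|\le N_j-M_j,\label{5.1}\\
h(k)\ge1-2|k|/M_j\quad\text{if }|k|\le M_j\text{ and }N_{j-1}\text{ divides }k.\label{5.2}
\end{gather}
By (\ref{5.1}) and Wiener's lemma the spectral measure is continuous. Hence $S$ is weakly mixing, and so is $R=S\times S^2$ with the product measure $\mu$. Both $R$ and $R^2$ have $S^2$ as a factor, so they have a nonproduct joining $\lambda$.

In any model of $R$ the $2$-regular points form an invariant Borel set. Suppose that in some model it has positive measure, and hence full measure. Continuous functions are dense in $L^1$. So there are real $F,G$, continuous in this model and bounded by $1$, such that
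\[
\int F\otimes G\,d\lambda=m+10\beta,\qquad m=\mu(F)\mu(G),\quad\beta>0.
\]
For a weakly mixing system the averages (\ref{1.3}) converge in $L^2$ to the product of the integrals (see \cite{Fu2}). Thus by Theorem \ref{thm2.1},
\begin{equation}\label{5.3}
\int F\otimes G\,d\zeta_x(K,1)\to m\quad\text{for almost every }x.
\end{equation}
We will contradict (\ref{5.3}), working on the Gaussian space.

Let $\eta=\beta/100$. Choose $F_0,G_0$ bounded by $1$, taking finitely many values and depending on finitely many Gaussian coordinates, with $\|F-F_0\|_1+\|G-G_0\|_1<\beta\eta/2$. Let $j\to\infty$, and write $q=N_{j-1}$, $n=n_j$ and
\[
K_p=2pM_j\quad(n\le p<2n),\qquad L=\big\lceil\sqrt{4nM_j}\,\big\rceil.
\]
Then $q=o(L)$, $L=o(M_j)$ and $L/2\le\lceil\sqrt{K_p}\rceil\le L$.

By (\ref{5.2}), for each fixed integrable $f$ we have $\|f\circ R^k-f\|_1\to0$ uniformly over the multiples $k$ of $q$ in $[0,2L]$. Let $\bar k\in[0,q)$ be the residue of $k$ modulo $q$. Let $E$ be the set of $y$ for which
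\[
\frac1L\sum_{k=0}^{L-1}\big(|F(R^ky)-F_0(R^{\bar k}y)|+|G(R^{2k}y)-G_0(R^{2\bar k}y)|\big)>\beta.
\]
By Markov's inequality $\mu(E)<\eta$ for large $j$. Put
\[
\Phi(y,y')=\frac1q\sum_{k=0}^{q-1}F_0(R^ky)G_0(R^{2k}y').
\]
If neither $R^{K_p}x$ nor $R^{2K_p}x$ lies in $E$, then
\begin{equation}\label{5.4}
\int F\otimes G\,d\zeta_x(K_p,1)\ge\Phi(R^{K_p}x,R^{2K_p}x)-4\beta-o(1).
\end{equation}

By invariance $\int\Phi\,d\lambda\ge m+9\beta$, and so $\lambda\{\Phi\ge m+8\beta\}\ge\beta/2$. Partition the space according to the values of $F_0(R^ky)$ and $G_0(R^{2k}y)$ for $0\le k<q$. There are at most $A^q$ cells, with $A$ independent of $j$, and $\Phi$ is constant on products of cells. Discard the cells $C$ for which $\mu(C)<\eta A^{-q}$ or $\mu(C\cap E)>\mu(C)/10$. Their total measure is at most $11\eta$. Since $22\eta<\beta/2$, there remain cells $C,C'$ with $\Phi\ge m+8\beta$ on $C\times C'$. Put $c=\mu(C)\mu(C')\ge\eta^2A^{-2q}$, and note that $n^{-1/2}=o(c)$.

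The times $K_p$ and $2K_p$ are $2n$ distinct multiples of $2M_j$ below $8nM_j$. Each cell depends only on Gaussian coordinates with indices $O(q)$. By (\ref{5.1}), the cells containing the $2n$ points $R^{K_p}x$ and $R^{2K_p}x$ are therefore independent. The same is true for the $n$ points $R^{-K_p}x$. Hence
\[
U(x)=\frac1n\sum_p1_C(R^{K_p}x)1_{C'}(R^{2K_p}x)
\]
satisfies $\|U-c\|_2\le n^{-1/2}$. The terms with $R^{K_p}x\in E$ contribute to $\int U\,d\mu$ the amount
\[
\int1_{C\cap E}(y)\,\frac1n\sum_p1_{C'}(R^{K_p}y)\,d\mu(y)\le\frac c{10}+n^{-1/2}.
\]
The same bound holds for the terms with $R^{2K_p}x\in E$. So with probability at least $3/5-o(1)$ we have $U>c/2$, while these two kinds of terms contribute less than $c/2$.

On this event there is $p$ with $R^{K_p}x\in C\setminus E$ and $R^{2K_p}x\in C'\setminus E$. For large $j$ the left hand side of (\ref{5.4}) is then at least $m+3\beta$. As $K_p\ge M_j\to\infty$, this contradicts (\ref{5.3}) and proves Theorem \ref{thm2.4}. \qed

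\subsection{Horocycle maps}\label{subsec5.2}

Fix a Riemannian distance $\rho$ on $X$ and write
\[
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad v_t=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad a_t=\begin{pmatrix}t^{1/2}&0\\0&t^{-1/2}\end{pmatrix}.
\]
For $s\in\{0,1\}$ the element $g_s=u_sa_2$ satisfies $g_su_t=u_{2t}g_s$. The two graphs $\{(y,g_sy):y\in X\}$ are disjoint, because $T$ has no fixed points. We show that for a residual set of $x$ the orbit of $(x,x)$ follows each of them over infinitely many intervals $[K,K+\ve\sqrt K]$.

Choose $\gamma\in\Gamma$ with trace $\theta>3$, and set $\kappa=3-\sqrt2\,\theta\ne0$. The matrix
\[
M=v_{-\kappa}a_2^{-1}u_1=\frac1{\sqrt2}\begin{pmatrix}1&1\\-\kappa&2-\kappa\end{pmatrix}
\]
has trace $\theta$. It is therefore conjugate to $\gamma$ in $SL_2(\bbR)$ and fixes some $z\in X$. With $W=M-\frac\theta2I$, it also fixes $e^{tW}z$ for all real $t$.

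For an integer $K\ge2$ put
\[
y=a_{K-s}e^{tW}z,\qquad x=u_{-K}y,\qquad c=\kappa/(K-s).
\]
The point $y$ is fixed by $a_{K-s}Ma_{K-s}^{-1}=v_{-c}g_s^{-1}u_K$, so $u_Ky=g_sv_cy$. Consequently
\[
T^{2(K+k)}x=g_s(u_kv_cu_{-k})T^{K+k}x,\qquad u_kv_cu_{-k}=I+c\begin{pmatrix}k&-k^2\\1&-k\end{pmatrix}.
\]
Thus there is a constant $C$ such that, for each $\ve\in(0,1]$, all large $K$ and all $t$,
\begin{equation}\label{5.5}
\rho(T^{2k}x,g_sT^kx)<C\ve^2\quad\text{for }K\le k\le K+\ve\sqrt K.
\end{equation}

Next we check that these points $x$ become dense as $K\to\infty$. We have
\[
x=u_{-s}a_{K-s}e^{tW'}u_{-1}z,\qquad W'=u_{-1}Wu_1,
\]
and the upper right entry of $W'$ equals $\sqrt2\,\kappa\ne0$. Take $t=r/(\sqrt2\,\kappa(K-s))$. Then $a_{K-s}e^{tW'}a_{K-s}^{-1}\to u_r$ uniformly for bounded $r$. So $x$ is within $o(1)$ of $u_{r-s}z_K$, where $z_K=a_{K-s}u_{-1}z$. The horocycle flow on the compact space $X$ is minimal, so any given ball is met by all sufficiently long horocycle arcs. Hence every nonempty open set contains such a point $x$ once $K$ is large.

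It follows that for fixed $s$, $\ve$ and $K_0$, the points satisfying (\ref{5.5}) for some $K\ge K_0$ form an open dense set. Intersect these sets over $s\in\{0,1\}$, $\ve=1,\frac12,\frac13,\dots$ and $K_0=1,2,\dots$ to get a residual set. Suppose that a point $x$ of it is $2$-regular. By (\ref{5.5}), the measure $\lambda_x$ of Theorem \ref{thm2.1} satisfies
\[
\int\rho(y_2,g_sy_1)\,d\lambda_x(y_1,y_2)\le C\ve^2
\]
for both $s$ and arbitrarily small $\ve$. Then $\lambda_x$ is concentrated on each of two disjoint graphs, which is impossible. This proves Theorem \ref{thm2.5}. \qed

\end{document}
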